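# Darboux pairs and curved flats by sum and difference

Claude

*Autonomous unpublished manuscript*

**Summary.** Two surfaces in the conformal 4-sphere form a curved flat in the space of point pairs exactly when they form a Darboux pair, and they are then isothermic. A short proof of this theorem of Hertrich-Jeromin is given. It holds in any codimension and does not exclude umbilics. Once the surfaces are lifted to the light cone with equal metrics, both implications are read off from one identity for the sum and the difference of their derivatives. The same identity yields the characterization of Christoffel pairs.

## 1. Introduction

A surface is isothermic if it can be parametrized conformally by its curvature lines. Such surfaces arise in a classical problem on sphere congruences. Suppose that the correspondence between the two envelopes of a congruence is conformal and preserves curvature lines. Then, unless one envelope is the image of the other under an inversion, both are isothermic (Darboux [6], cf. [1]). Burstall, Hertrich-Jeromin, Pedit and Pinkall [5] recognized these "Darboux pairs" in $S^3$ as the curved flats [7] in the symmetric space of point pairs. Hertrich-Jeromin [8] proved the equivalence in $S^4\cong\mathbb HP^1$.

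The known arguments fall into two groups. Those of the first group analyse the structure equations of a moving frame. In [5] the frame is put into normal form by classifying the maximal abelian subspaces of the tangent space of the symmetric space, and its Maurer–Cartan equation is then worked out. In [8] one uses a succession of gauge transformations, an integrating factor for a complex 1-form, a holomorphic change of coordinates, and the Codazzi and Gauss–Ricci equations. Ma [11] treats conformal envelopes in $S^n$. He starts from a complex coordinate and extracts a holomorphic quadratic differential from the conformal Gauss, Codazzi and Ricci equations.

Those of the second group go through the transformation theory. Burstall [2], extending [10] to $S^n$ by means of Clifford algebras, defines Darboux pairs by a Riccati equation built from the Christoffel transform. He then compares them with curved flats and, away from umbilics, with sphere congruences. In [3] the equivalence with curved flats is generalized further, with Darboux pairs defined by flat connections.

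The proof below needs none of this apparatus. The only integrability condition it uses is the identity (2), and the only existence theorem is the Poincaré lemma. The identity is applied to an isometry $R$ of a Euclidean plane. If $R$ is a reflection, two inner products give the conformal curvature line coordinates. If $R$ is a rotation, corresponding curvature lines force $R=\pm\mathrm{id}$, and the identity produces an inversion.

The closest earlier work is [5]. The normal form (5) and the closedness of its two 1-forms occur there for $S^3$, as an instance of the flat coordinates of [7]. The endomorphism $R$, and its symmetry as the Ribaucour condition, are taken from [4]. The distinction between the two orientation types of conformal envelopes, and the constant vector that detects an inversion, can be found in [11]. What is offered here is the reduction of the whole theorem, converse included, to (2), with no adapted normal frame and no Gauss or Ricci equation.

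Section 2 derives the identity and Section 3 solves the curved flat equation at a point. The theorem is obtained in Section 4 and its Euclidean counterpart in Section 5. From the literature we use only the standard models of Möbius geometry.

## 2. Surface pairs

We regard the conformal $n$-sphere, $n\ge2$, as the set of null lines in Minkowski space $\mathbb R^{n+2}_1$ (cf. [1], [9]). The $k$-spheres are the Minkowski subspaces of dimension $k+2$. The *inversions* are the reflections in non-null vectors, a timelike vector giving an antipodal map. A *surface pair* consists of two smooth immersions $f,\hat f:M^2\to S^n$ with $f(p)\neq\hat f(p)$ for all $p$. All constructions are local.

Choose lifts $F,\hat F$ to the light cone with $\langle F,\hat F\rangle=-1$. Let $L$ be their span and let $W=L^\perp$, a Euclidean bundle. Then

$$dF=\alpha F+\psi,\qquad d\hat F=-\alpha\hat F+\hat\psi,\tag{1}$$

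with a real 1-form $\alpha$ and pointwise injective 1-forms $\psi,\hat\psi:TM\to W$. The induced metrics are $|\psi|^2$ and $|\hat\psi|^2$. Applying $d$ to (1) gives $d\psi\equiv\alpha\wedge\psi$ and $d\hat\psi\equiv-\alpha\wedge\hat\psi$ modulo $L$. For the sum and difference $\psi_\pm=\frac12(\psi\pm\hat\psi)$ this becomes

$$d\psi_\pm\equiv\alpha\wedge\psi_\mp\pmod L.\tag{2}$$

The 2-sphere that touches $f$ at $p$ and passes through $\hat f(p)$ is $L\oplus\psi(T_pM)$. So the pair envelops a congruence of 2-spheres exactly when $\psi$ and $\hat\psi$ have the same image $T$, that is, when

$$\hat\psi=R\psi\quad\text{with }R\in Gl(T).$$

Passing to the lifts $\lambda F,\lambda^{-1}\hat F$ replaces $R$ by $\lambda^{-2}R$. For an enveloping pair we always normalize the lifts by $|\det R|=1$. The two metrics are then conformally equivalent exactly when $R$ is orthogonal.

Let $N$ be the orthogonal complement of $T$ in $W$. Its sections $s$ are the common normal fields of $f$ and $\hat f$. For $n=4$, an orthonormal basis of $N$ describes the congruence by two orthogonal congruences of 3-spheres. Since $s$ is orthogonal to $F,\hat F,dF,d\hat F$, we have $ds\perp L$. The second fundamental forms¹⁾ are therefore $-\langle\psi,ds\rangle$ and $-\langle\hat\psi,ds\rangle$. Writing $ds^T$ for the $T$-component of $ds$, we obtain Rodrigues' criterion:

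$$X\text{ is principal for }f\iff ds^T(X)\in\mathbb R\,\psi(X)\text{ for all }s.\tag{3}$$

The same holds for $\hat f$ with $\hat\psi$. If all $ds^T$ vanish on a connected open set, then $N$, and with it the enveloped sphere, is constant there.

Suppose now that $R=\varepsilon\,\mathrm{id}$, $\varepsilon=\pm1$, on a connected open set. One of $\psi_\pm$ vanishes and the other equals $\psi$, so (2) gives $\alpha\wedge\psi=0$. As $\psi$ has rank two, $\alpha=0$. By (1), the vector $k=F-\varepsilon\hat F$ is constant. Since $\langle k,k\rangle=2\varepsilon$ and $\langle F,k\rangle=\varepsilon$, the reflection in $k$ sends $F$ to $F-k=\varepsilon\hat F$.

Conversely, suppose that the reflection in a constant vector $k$ takes $f$ to $\hat f$. Then $\mu\hat F=F-ck$ with nowhere vanishing functions $\mu$ and $c$. So $k\in L$, and the $W$-component of the derivative is $\mu\hat\psi=\psi$. Hence $R$ is scalar. We have shown:

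**Lemma (inversions).** *On a connected open set, an enveloping pair has $R=\pm\mathrm{id}$ if and only if $f$ and $\hat f$ are related by a fixed inversion.*

> ¹⁾ These give the usual principal directions. Take null vectors $o,\infty$ with $\langle o,\infty\rangle=-1$. A Euclidean surface $h$ with normal field $\nu$ has the lift $F=o+h+\frac12|h|^2\infty$ and the normal field $s=\nu+\langle\nu,h\rangle\infty+cF$, where $c$ is fixed by $s\perp\hat F$. Then $\langle dF,ds\rangle=\langle dh,d\nu\rangle+c\,|dh|^2$. Rescaling $F$ only multiplies this form by a function.

## 3. The curved flat equation

is a pointwise condition, and linear algebra suffices to solve it. In the Cartan decomposition $\mathfrak k\oplus\mathfrak p$ belonging to a point pair, $\mathfrak p$ consists of the skew endomorphisms that interchange $L$ and $W$. By (1), the $\mathfrak p$-part $\Phi_{\mathfrak p}$ of the connection form of a surface pair acts by

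$$F\mapsto\psi,\qquad\hat F\mapsto\hat\psi,\qquad w\mapsto\langle w,\hat\psi\rangle F+\langle w,\psi\rangle\hat F\quad(w\in W).$$

**Definition.** *A surface pair is a curved flat if $\Phi_{\mathfrak p}\wedge\Phi_{\mathfrak p}=0$, that is, if the values of $\Phi_{\mathfrak p}$ at each point commute.*

Choose $X_1,X_2\in T_pM$ such that the vectors $w_i=\psi(X_i)$ are orthonormal, and put $\hat w_i=\hat\psi(X_i)$. The commutator $[\Phi_{\mathfrak p}(X_1),\Phi_{\mathfrak p}(X_2)]$ multiplies $F$ and $\hat F$ by the scalars

$$\pm\big(\langle w_2,\hat w_1\rangle-\langle w_1,\hat w_2\rangle\big).$$

On $W$ it acts as the bivector

$$w_1\curlywedge\hat w_2-w_2\curlywedge\hat w_1,\qquad\text{where }(a\curlywedge b)\,w=\langle w,b\rangle a-\langle w,a\rangle b.$$

If this bivector vanishes, exterior multiplication by $w_1$ and by $w_2$ shows that $\hat w_1$ and $\hat w_2$ lie in the span of $w_1,w_2$. So $\hat\psi=R\psi$. Whenever $\hat\psi=R\psi$, the bivector equals $(\operatorname{tr}R)\,w_1\curlywedge w_2$, and the scalars vanish exactly when $R$ is symmetric. A symmetric trace-free endomorphism of a plane with $|\det R|=1$ is the same thing as a reflection in a line. Thus:

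**Lemma (reflections).** *A surface pair is a curved flat if and only if it envelops a congruence of 2-spheres and $R$ is a reflection at every point.*

In [8] the curved flat equation is written with quaternions, so we also verify the lemma directly in that form. A frame $G=(v,\hat v):M\to Sl(2,\mathbb H)$ of homogeneous coordinates for $f,\hat f:M\to\mathbb HP^1$ satisfies

$$dv=v\varphi+\hat v\chi,\qquad d\hat v=v\hat\chi+\hat v\hat\varphi,$$

and the equation is $\chi\wedge\hat\chi=\hat\chi\wedge\chi=0$. Here $\mathbb R^6_1$ is the space of quaternionic hermitian $2\times2$ matrices, with $\langle A,A\rangle=-2\det A$. The group $Sl(2,\mathbb H)$ acts isometrically by $A\mapsto GAG^*$, and the point $v\mathbb H$ is the null line of $vv^*$ (cf. [9]).

Take $F=vv^*$ and $\hat F=\hat v\hat v^*$, and identify $\mathbb H$ with $W$ by the similarity $w\mapsto\hat vwv^*+v\bar w\hat v^*$. Differentiating $F$ and $\hat F$ gives $\psi=\chi$ and $\hat\psi=\overline{\hat\chi}$. The equation becomes

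$$\psi\wedge\overline{\hat\psi}=\overline{\hat\psi}\wedge\psi=0.\tag{4}$$

Multiplying $\psi$ and $\hat\psi$ on the right by a unit quaternion is an isometry that preserves (4). So we may assume that $w_1=1$ and that $w_2=\iota$ is an imaginary unit quaternion. With $c=\overline{\hat w_1}\neq0$, equation (4) says

$$\overline{\hat w_2}=\iota c=c\,\iota.$$

Equivalently, $c\in\mathbb R+\mathbb R\iota\cong\mathbb C$ and $\hat\psi=\bar c\,\bar\psi$. The maps $w\mapsto\bar c\,\bar w$ are precisely the nonzero multiples of the reflections of $\mathbb C$, which proves the lemma again.

## 4. Darboux pairs

Let $(f,\hat f)$ be a curved flat. Then $R$ is a reflection, and locally it has smooth orthonormal eigenvectors $e_1,e_2$ for the eigenvalues $1,-1$. Hence

$$\psi_+=e_1\,\omega_1,\qquad\psi_-=e_2\,\omega_2.\tag{5}$$

The real 1-forms $\omega_1,\omega_2$ are independent, because $\psi=\psi_++\psi_-$ is injective. Identity (2) now reads

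$$e_i\,d\omega_i+de_i\wedge\omega_i\equiv e_j\,\alpha\wedge\omega_j\pmod L,\qquad\{i,j\}=\{1,2\}.$$

Take the inner product with $e_i$, and then with a section $s$ of $N$. Since $\langle de_i,e_i\rangle=0$ and $\langle de_i,s\rangle=-\langle ds,e_i\rangle$, we get

$$d\omega_i=0,\qquad\langle ds,e_i\rangle\wedge\omega_i=0.\tag{6}$$

The first equation provides local coordinates with $\omega_1=dx$ and $\omega_2=dy$. The second says that $ds^T=-(\kappa_1e_1\,dx+\kappa_2e_2\,dy)$ for some functions $\kappa_1,\kappa_2$ depending on $s$. Therefore

$$|\psi|^2=|\hat\psi|^2=dx^2+dy^2,$$

$$-\langle\psi,ds\rangle=\kappa_1dx^2+\kappa_2dy^2,\qquad-\langle\hat\psi,ds\rangle=\kappa_1dx^2-\kappa_2dy^2.$$

So $(x,y)$ are conformal curvature line coordinates for both surfaces. By the lemma on inversions, there is no open set on which the surfaces are related by a fixed inversion. The pair therefore satisfies the following

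**Definition.** *A surface pair is a Darboux pair if*

1. *it envelops a congruence of 2-spheres;*
2. *the two induced metrics are conformally equivalent;*
3. *the curvature lines correspond: each $T_pM$ has a basis of directions that are principal for both surfaces;*
4. *it is nontrivial: on no open set are $f$ and $\hat f$ related by a fixed inversion.*

On an open set where the sphere is constant, every direction is principal. There the third condition is read in Ribaucour's sense: for each of the two directions $X$, the corresponding tangents touch a common circle, that is, $\hat\psi(X)\parallel\psi(X)$. The directions $\partial_x,\partial_y$ above have this property. This is the reading from which the proof in [8] starts, and the fourth condition describes the pairs that are discarded there.²⁾

Conversely, let $(f,\hat f)$ be a Darboux pair. By the first two conditions, $R$ is orthogonal. Consider a point where some $ds^T$ is nonzero. Then $ds^T(X)\ne0$ for one of the two common principal directions $X$. By (3), this vector is a multiple of both $\psi(X)$ and $R\psi(X)$, so $R$ has a real eigenvector. In the interior of the set of remaining points the sphere is locally constant, and $R$ has a real eigenvector by the reading just given. Thus $R$ has a real eigenvector on a dense set.

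Suppose that $\det R=1$ at some point. Then $R$ is a rotation on a connected neighbourhood. A rotation of the plane with a real eigenvector is $\pm\mathrm{id}$, so by continuity $R\equiv\mathrm{id}$ or $R\equiv-\mathrm{id}$ on that neighbourhood. By the lemma on inversions, this contradicts the fourth condition. Hence $R$ is a reflection everywhere, and the pair is a curved flat. This completes the proof of the

**Theorem.** *For surface pairs in $S^n$, and in particular in $\mathbb HP^1$, the curved flats are exactly the Darboux pairs. Both surfaces of such a pair are isothermic: every point, umbilic or not, has a neighbourhood on which they share conformal curvature line coordinates.*

> ²⁾ Both conventions are needed. In an affine chart, with $g=\hat f-f$, the curved flat equation is $df\wedge g^{-1}d\hat f=d\hat f\wedge g^{-1}df=0$. The planar pair $(z,\bar z+1)$ is conformal and nontrivial but violates this equation, so the third condition cannot be left void on a constant sphere. A cylinder and its translate along the rulings satisfy the equation, so the fourth condition cannot be widened to exclude all congruent pairs.

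## 5. Christoffel pairs

Finally, let $f,\hat f:M^2\to\mathbb R^n$ be immersions with parallel tangent planes $T$ and common normal bundle $N$. There is a unique function $u$ such that the forms

$$\psi=e^{-u}df,\qquad\hat\psi=e^{u}d\hat f$$

satisfy $\hat\psi=R\psi$ with $|\det R|=1$. Put $\alpha=-du$. Then $d\psi=\alpha\wedge\psi$ and $d\hat\psi=-\alpha\wedge\hat\psi$, so (2) holds with $L=0$. Criterion (3) is now the ordinary formula of Rodrigues.

If $R$ is a reflection, (5) and (6) apply unchanged. They give common curvature line coordinates in which the metrics are $e^{\pm2u}(dx^2+dy^2)$. Since $R$ is nowhere scalar, the surfaces are not homothetic on any open set.

**Definition.** *Two immersions into $\mathbb R^n$ are a Christoffel pair if they have parallel tangent planes, conformally equivalent metrics and corresponding curvature lines, and are not homothetic on any open set.*

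As before, on an open set where the tangent plane is constant, corresponding curvature directions are required to be parallel.

Conversely, for a Christoffel pair, the argument of Section 4 shows that $R$ is a reflection everywhere, unless $R=\pm\mathrm{id}$ on some connected open set. In the latter case (2) gives $\alpha=0$. Then $u$ is constant and $d\hat f=\pm e^{-2u}df$, which is an excluded homothety.

So two immersions form a Christoffel pair exactly when $d\hat f$ is obtained from $df$ by a multiple of a reflection of the tangent plane. For $\mathbb R^4=\mathbb H$, Section 3 shows that this condition is equation (4) for the forms $df$ and $d\hat f$. Conjugating that equation, we arrive at the second theorem of [8]:

**Theorem.** *The Christoffel pairs in $\mathbb H$ are exactly the pairs of immersions that satisfy*

$$d\bar f\wedge d\hat f=d\hat f\wedge d\bar f=0.$$

*In any $\mathbb R^n$, both surfaces of a Christoffel pair are isothermic.*
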